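\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Quaternions and the non-abelian representations of the slim dense near hexagons on 81 and 243 points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of De Bruyn, Sahoo and Sastry that $Q(5,2) \times \mathbb{L}_3$ and $Q(5,2) \otimes Q(5,2)$ have non-abelian representations in $2^{1+12}_+$ and $2^{1+18}_-$, respectively. The points of these near hexagons can be taken to be the $2 \times 3$, respectively $3 \times 3$, matrices over $\F_4$ of rank one with four nonzero entries. Both representations are obtained by replacing the entries $0,1,\omega,\omega^2$ with the quaternions $1,i,j,k$.
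\end{abstract}

\medskip \noindent {\small \textbf{Keywords:} near hexagon, non-abelian representation, extra-special 2-group, quaternion group\\ \textbf{MSC2020:} 05B25}

\section{Introduction} \label{sec1}

Let $\mathcal{S}$ be a partial linear space with point set $P$ which is {\em slim}, meaning that all its lines have size three. The notation $x \sim y$ says that $x$ and $y$ are distinct and collinear, and $d$ stands for distance in the collinearity graph. Following \cite{IPS}, a {\em representation} $(R,\psi)$ of $\mathcal{S}$ consists of a group $R$ and an involution $\psi(x) \in R$ for each $x \in P$, such that:

(R1) the elements $\psi(x)$, $x \in P$, generate $R$;

(R2) if $\{x,y,z\}$ is a line, then $\psi(x),\psi(y),\psi(z)$ are distinct and $\psi(x)\psi(y)=\psi(z)$.

\noindent It is {\em faithful} when $\psi$ is injective, and {\em non-abelian} when $R$ is non-abelian.

An {\em extra-special} $2$-group is a finite $2$-group in which one subgroup of order $2$ is at the same time the center, the commutator subgroup and the Frattini subgroup. There are two such groups of order $2^{1+2n}$: the central product $2^{1+2n}_+$ of $n$ dihedral groups $D_8$, and the central product $2^{1+2n}_-$ of $n-1$ groups $D_8$ and a quaternion group $Q_8$. Moreover, $Q_8 \circ Q_8 \cong D_8 \circ D_8$; see \cite[Chapter 5, Section 5]{G}. Hence the central product of six copies of $Q_8$ is $2^{1+12}_+$, and that of nine copies is $2^{1+18}_-$.

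A {\em near hexagon} is a partial linear space of diameter $3$ in which each line has exactly one point nearest to any given point. A slim near hexagon is {\em dense} when any two points at distance $2$ have more than one common neighbour. Brouwer, Cohen, Hall and Wilbrink \cite[Theorem 1.1]{BCHW} showed that there are eleven isomorphism classes of slim dense near hexagons, exactly one with $81$ points and exactly one with $243$ points. As in \cite{DSS}, these two are called $Q(5,2) \times \mathbb{L}_3$ and $Q(5,2) \otimes Q(5,2)$.

Sahoo and Sastry \cite[Theorem 1.6]{SS2} found that the only possible groups for non-abelian representations of these two near hexagons are $2^{1+12}_+$ and $2^{1+18}_-$, respectively. Existence is the main result of De Bruyn, Sahoo and Sastry \cite{DSS}; an earlier treatment is in the preprint \cite{SS0}. Our purpose is to give a simpler proof of this result.

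\begin{theorem}[{\cite[Theorem 1.1]{DSS}}] \label{theo1.1}
$(1)$ There is a non-abelian representation of $Q(5,2) \times \mathbb{L}_3$ with group $2^{1+12}_+$.

$(2)$ There is a non-abelian representation of $Q(5,2) \otimes Q(5,2)$ with group $2^{1+18}_-$.
\end{theorem}

The proof in \cite{DSS} treats (1) first and extends the representation to obtain (2). The extension uses a model with nine types of lines and a table of $27$ involutions of $2^{1+6}_-$, for which a sign has to be checked on each of the $45$ lines of $Q(5,2)$. Here one formula gives both representations, and the signs need not be evaluated because they occur in equal pairs. In Section \ref{sec2} we define two geometries of matrices, in Section \ref{sec3} we identify them with the two near hexagons, and in Section \ref{sec4} we write down the representations. No result of \cite{DSS}, \cite{SS0} or \cite{SS2} is used.

\bigskip \noindent \textbf{Remark.} The description of $Q(5,2)$ over $\F_4$ used below is classical, and our matrix geometries are a coordinate form of De Bruyn's glueing of two generalized quadrangles along spreads \cite{DB}. Labelling an extra-special group modulo its center by words over $\F_4$ is a standard device for quantum codes \cite{CRSS}. What we add is that these two descriptions together make (R2) immediate.

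\section{The point-line geometries $\mathcal{S}_2$ and $\mathcal{S}_3$} \label{sec2}

Put $\F = \F_4 = \{0,1,\omega,\omega^2\}$ and $\F^* = \F \setminus \{0\}$. Throughout, $m \in \{2,3\}$. Let $X_m$ be the set of vectors of $\F^m$ with exactly two nonzero coordinates, so that $|X_2|=9$ and $|X_3|=27$. By a {\em line} of $X_m$ we mean a set of three vectors of $X_m$ whose sum is zero.

A {\em generalized quadrangle of order $(2,\tau)$} is a slim partial linear space with $\tau+1$ lines on each point, in which a point outside a line is collinear with exactly one point of that line. It has diameter $2$, and two noncollinear points have $\tau+1$ common neighbours. The points and lines on the hyperbolic quadric $Q(3,2)$ of $\mathrm{PG}(3,2)$ and on the elliptic quadric $Q(5,2)$ of $\mathrm{PG}(5,2)$ form generalized quadrangles of order $(2,1)$ and $(2,4)$, respectively \cite[3.1.1]{PT}.

\begin{lemma} \label{lem2.1}
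The following statements hold.
\begin{enumerate}
\item[$(i)$] $X_2 \cong Q(3,2)$ and $X_3 \cong Q(5,2)$.
\item[$(ii)$] Multiplication by $t \in \F^*$ is an automorphism of $X_m$, and $\F^* u$ is a line for each $u \in X_m$.
\item[$(iii)$] $X_m$ generates the additive group $\F^m$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(i)$ The norm $a \mapsto a^3$ is a nondegenerate quadratic form on the $\F_2$-space $\F$. So $q(u) = \sum_r u_r^3$ is a nondegenerate quadratic form on the $\F_2$-space $\F^m$. It counts the nonzero coordinates of $u$ modulo $2$. As $m \leq 3$, its quadric in $\mathrm{PG}(2m-1,2)$ is $X_m$. A nonsingular quadric with $9$ points in $\mathrm{PG}(3,2)$ is hyperbolic, and one with $27$ points in $\mathrm{PG}(5,2)$ is elliptic.

$(ii)$ Multiplication by $t$ is additive and permutes $X_m$, and $1+\omega+\omega^2=0$.

$(iii)$ For the standard basis vectors $e_r$, we have $a e_r = (\omega a e_r + e_s) + (\omega^2 a e_r + e_s)$ whenever $a \in \F^*$ and $s \neq r$.
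\end{proof}

For $u \in \F^m$ and $v \in \F^3$, write $u \otimes v$ for the $m \times 3$ matrix $(u_r v_s)$. The points of the geometry $\mathcal{S}_m$ are the elements of
\[ P_m = \{ u \otimes v : u \in X_m,\ v \in X_3 \}. \]
Its lines are of two types:
\begin{enumerate}
\item[]
\begin{enumerate}
\item[$(L1)$] the sets $u \otimes L$, with $u \in X_m$ and $L$ a line of $X_3$;
\item[$(L2)$] the sets $L \otimes v$, with $L$ a line of $X_m$ and $v \in X_3$.
\end{enumerate}
\end{enumerate}
Each line consists of three distinct matrices with sum zero, so it is determined by any two of its points. Thus $\mathcal{S}_m$ is a slim partial linear space. The factorizations of a point $u \otimes v$ are precisely the three expressions
\begin{equation} \label{eq1}
(tu) \otimes (t^{-1}v), \qquad t \in \F^*.
\end{equation}
Hence $|P_2| = 9 \cdot 27/3 = 81$ and $|P_3| = 27 \cdot 27/3 = 243$.

\section{The isomorphisms $\mathcal{S}_2 \cong Q(5,2) \times \mathbb{L}_3$ and $\mathcal{S}_3 \cong Q(5,2) \otimes Q(5,2)$} \label{sec3}

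We first express distances in $\mathcal{S}_m$ in terms of distances in $X_m$ and $X_3$.

\begin{lemma} \label{lem3.1}
Let $u,u' \in X_m$ and $v,v' \in X_3$. Suppose that $u'$ is the point of the line $\F^* u'$ nearest to $u$, or that $v'$ is the point of the line $\F^* v'$ nearest to $v$. Then
\[ d(u \otimes v, u' \otimes v') = d(u,u') + d(v,v'). \]
\end{lemma}
\begin{proof}
By (\ref{eq1}) and Lemma \ref{lem2.1}$(ii)$, each line through $u \otimes v$ can be written as $u \otimes L$ with $v \in L$, or as $L \otimes v$ with $u \in L$. So, however a point is factorized, its neighbours are obtained by replacing one of the two factors with a neighbour. It follows by induction on $n$ that the points at distance at most $n$ from $u \otimes v$ are the points $u'' \otimes v''$ with $d(u,u'')+d(v,v'') \leq n$. By (\ref{eq1}),
\[ d(u \otimes v, u' \otimes v') = \min_{t \in \F^*} \big( d(u,tu') + d(v,t^{-1}v') \big). \]
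Suppose that $u'$ is the point of $\F^* u'$ nearest to $u$, and let $t \neq 1$. Then $d(u,tu') = d(u,u')+1$, while $d(v,t^{-1}v') \geq d(v,v')-1$ because $t^{-1}v' \sim v'$. So the minimum is attained at $t=1$. The other case is symmetric.
\end{proof}

\begin{proposition} \label{prop3.2}
$\mathcal{S}_m$ is a slim dense near hexagon. Consequently, $\mathcal{S}_2 \cong Q(5,2) \times \mathbb{L}_3$ and $\mathcal{S}_3 \cong Q(5,2) \otimes Q(5,2)$.
\end{proposition}
\begin{proof}
Fix a point $x = u \otimes v$ and consider a line $u' \otimes L$. Replacing $(u',L)$ with a suitable $(tu',t^{-1}L)$, we may assume that $u'$ is the point of $\F^* u'$ nearest to $u$. Lemma \ref{lem3.1} then applies to all three points $u' \otimes v'$, $v' \in L$. As $L$ has a unique point nearest to $v$, the line $u' \otimes L$ has a unique point nearest to $x$. Lines of type $(L2)$ are treated symmetrically.

Now write an arbitrary point as $y = u' \otimes v'$, where $u'$ is the point of $\F^* u'$ nearest to $u$. Then $d(x,y) = d(u,u')+d(v,v')$. Here $d(u,u')$ is $0$ if $u \in \F^* u'$ and $1$ otherwise, and $v'$ can be any point of $X_3$. So $\mathcal{S}_m$ has diameter $1+2=3$.

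Suppose that $d(x,y)=2$. If $u'=u$, then $d(v,v')=2$, and the five common neighbours $w$ of $v$ and $v'$ give five common neighbours $u \otimes w$ of $x$ and $y$. Otherwise $u \sim u'$ and $v \sim v'$. Then $u \otimes v'$ and $u' \otimes v$ are common neighbours of $x$ and $y$, and they are distinct since $u \notin \F^* u'$. So $\mathcal{S}_m$ is dense.

The last assertion holds because $\mathcal{S}_2$ has $81$ points and $\mathcal{S}_3$ has $243$ points.
\end{proof}

\section{A non-abelian representation of the near hexagon $\mathcal{S}_m$} \label{sec4}

Write $Q_8 = \{ \pm 1, \pm i, \pm j, \pm k \}$ and define $\sigma : \F \to Q_8$ by
\[ \sigma(0)=1, \qquad \sigma(1)=i, \qquad \sigma(\omega)=j, \qquad \sigma(\omega^2)=k. \]
The rules $ij=-ji=k$, $jk=-kj=i$, $ki=-ik=j$ and $i^2=j^2=k^2=-1$ say that
\[ \sigma(a)\sigma(b) = \epsilon(a,b)\, \sigma(a+b), \quad \text{where} \quad
\epsilon(a,b) = \begin{cases} 1 & \text{if } ab=0 \text{ or } b=\omega a, \\ -1 & \text{otherwise.} \end{cases} \]
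In particular,
\begin{equation} \label{eq2}
\epsilon(0,0)=1 \quad \text{and} \quad \epsilon(ta,tb) = \epsilon(a,b) \quad \text{for all } t \in \F^*.
\end{equation}

Let $R_m$ be the central product of $3m$ copies of $Q_8$, one for each position $(r,s)$ of an $m \times 3$ matrix. Distinct copies commute and share the center $Z = \{\pm 1\}$. As noted in Section \ref{sec1}, $R_2 \cong 2^{1+12}_+$ and $R_3 \cong 2^{1+18}_-$. Let $\sigma_{rs}(a)$ be the element $\sigma(a)$ of the copy in position $(r,s)$. For any matrix $A \in \F^{m \times 3}$, put
\[ \psi(A) = \prod_{r,s} \sigma_{rs}(A_{rs}) \in R_m. \]
Multiplying position by position gives
\begin{equation} \label{eq3}
\psi(A)\psi(B) = \Big( \prod_{r,s} \epsilon(A_{rs},B_{rs}) \Big) \psi(A+B).
\end{equation}
So $A \mapsto \psi(A)Z$ is a homomorphism from the additive group $\F^{m \times 3}$ to $R_m/Z$. It is clearly onto, and both groups have order $4^{3m}$, so it is an isomorphism.

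\begin{lemma} \label{lem4.1}
For each $u \in X_m$, the map $v \mapsto \psi(u \otimes v)$ is a homomorphism from $\F^3$ to $R_m$. For each $v \in X_3$, the map $u \mapsto \psi(u \otimes v)$ is a homomorphism from $\F^m$ to $R_m$.
\end{lemma}
\begin{proof}
Let $u \in X_m$ and $v,v' \in \F^3$, and apply (\ref{eq3}) to $A = u \otimes v$ and $B = u \otimes v'$. Row $r$ contributes the factor $\prod_s \epsilon(u_r v_s, u_r v'_s)$ to the sign. By (\ref{eq2}), this factor is $1$ if $u_r=0$, and it is $\eta := \prod_s \epsilon(v_s,v'_s)$ if $u_r \neq 0$. Exactly two of the $u_r$ are nonzero, so the sign is $\eta^2=1$. This proves the first statement. The second follows in the same way, with columns in place of rows.
\end{proof}

\begin{theorem} \label{theo4.2}
$(R_m,\psi|_{P_m})$ is a faithful non-abelian representation of $\mathcal{S}_m$.
\end{theorem}
\begin{proof}
Since $A \mapsto \psi(A)Z$ is an isomorphism, $\psi$ is injective and $\psi(x) \neq 1$ for all $x \in P_m$. By Lemma \ref{lem4.1}, $\psi(x)^2 = \psi(x+x) = 1$, so $\psi(x)$ is an involution. The three points of a line have a common factor and have the form $x,y,x+y$. Hence Lemma \ref{lem4.1} gives $\psi(x)\psi(y) = \psi(x+y)$, and (R2) holds.

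By Lemma \ref{lem2.1}$(iii)$, $P_m$ generates the additive group $\F^{m \times 3}$. So $\psi(P_m)$ generates $R_m$ modulo $Z$. As $Z$ is the Frattini subgroup of $R_m$, (R1) follows. Finally, $R_m$ is non-abelian since it contains $Q_8$.
\end{proof}

By Proposition \ref{prop3.2}, the cases $m=2$ and $m=3$ of Theorem \ref{theo4.2} give parts (1) and (2) of Theorem \ref{theo1.1}.

\end{document}
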